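\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bigbox}{\mathop{\boxtimes}}
\allowdisplaybreaks

\begin{document}
\begin{center}
{\large\bf The equivariant inverse Kazhdan-Lusztig polynomials\\ of arbitrary matroids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Gao, Xie and Yang proved that each nonzero coefficient of the equivariant inverse Kazhdan-Lusztig polynomial of a uniform matroid is a single Specht module. Karn, Nasr, Proudfoot and Vecchi extended their formula to paving matroids. In this paper, we extend it to every matroid and every group of symmetries. The result is an alternating sum, over chains of cyclic flats, of representations induced from explicit sums of products of Specht modules. When the group is a Young subgroup, we also give a subtraction-free decomposition into irreducible representations, again for every matroid. For gammoids, which include all transversal and all nested matroids, the multiplicities count labelled forests. As an application, we show that the shapes and the stability seen in the uniform case persist for all matroids.

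\medskip
\noindent\emph{AMS Classification 2020:} 05B35, 05E05, 20C30, 52B40

\section{Introduction}

Elias, Proudfoot and Wakefield \cite{EPW} attached a Kazhdan-Lusztig polynomial to every matroid. Gedeon, Proudfoot and Young \cite{GPY} made it equivariant, and Gao and Xie \cite{GX} studied its inverse. Proudfoot \cite{Pr} combined the two constructions into the equivariant inverse Kazhdan-Lusztig polynomial $Q_M^W(t)$ of a matroid $M$ with an action of a finite group $W$. Braden, Huh, Matherne, Proudfoot and Wang \cite{BHMPW} proved that the coefficients of $Q_M^W(t)$ are honest representations.

These representations have been identified only for special families. Gao, Xie and Yang \cite{GXY} treated uniform matroids, and Karn, Nasr, Proudfoot and Vecchi \cite{KNPV} treated paving matroids. Formulas are also known for $q$-niform matroids \cite{GLXYZ} and thagomizer matroids \cite{GLX,XZZ}. For the equivariant Kazhdan-Lusztig polynomial itself, Proudfoot, Xu and Young \cite{PXY} gave an alternating sum of permutation representations on flags of flats, and Elias, Miyata, Proudfoot and Vecchi \cite{EMPV} reduced the case of split matroids to two special families. Without a group action, Braden, Ferroni, Matherne and Nepal \cite{BFMN} found a deletion formula for $Q_M(t)$ and settled corank two.

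Our aim is to remove the restriction on the matroid. Theorem \ref{thm-all} expresses $Q_M^W(t)$ in terms of Specht modules for every $M$ and every $W$. It has one term for each orbit of chains of nonempty proper cyclic flats. The empty chain gives the formula of \cite{GXY}, and the chains consisting of one hyperplane give the correction terms of \cite{KNPV}. Theorem \ref{thm-young} decomposes $Q_M^W(t)$ into irreducible representations, without cancellation, whenever $W$ is a Young subgroup. For gammoids it is a positive combinatorial rule. For nested matroids it describes the action of the full automorphism group.

We recall the definitions in the form given in \cite[Section 2]{KNPV}, which allows loops. Let $M$ have ground set $E$, rank function $r$ and rank $d$. For $S\subseteq E$, write $M|S$ for the restriction, $M/S$ for the contraction, and $W_S$ for the stabilizer. The polynomials $P_M^W,Z_M^W,Q_M^W\in\mathrm{VRep}(W)[t]$ are determined by the following conditions.
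\begin{itemize}
\item[(a).] If $E=\emptyset$, all three are the trivial representation.
\item[(b).] If $E\neq\emptyset$, then $\deg P_M^W<d/2$, and
$$Z_M^W(t)=\sum_{[S]\in 2^E/W}t^{r(S)}\Ind_{W_S}^W P_{M/S}^{W_S}(t)\quad\text{satisfies}\quad t^dZ_M^W(t^{-1})=Z_M^W(t).$$
\item[(c).] If $E\neq\emptyset$, then
$$\sum_{[S]\in 2^E/W}(-1)^{r(S)}\Ind_{W_S}^W\Big(Q_{M|S}^{W_S}(t)\otimes P_{M/S}^{W_S}(t)\Big)=0.$$
\end{itemize}
For loopless $M$ these are the usual polynomials. If $M$ has a loop, then $P_M^W=Q_M^W=0$. It is convenient to put
$$\widetilde Q_M^W(v)=v^d\,Q_M^W(v^{-2}).$$
For $E\ne\emptyset$ we have $\deg Q_M^W<d/2$, so this is a polynomial divisible by $v$.

We follow \cite{Ox} for matroid terminology. A flat is \emph{cyclic} if it is a union of circuits, and a matroid is \emph{nested} if its cyclic flats form a chain. A \emph{gammoid} is a minor of a transversal matroid.

The paper is arranged as follows. Section \ref{sec-sym} introduces the representations that occur in our formulas and proves an identity of symmetric functions. In Section \ref{sec-poly} we regard each character value of $Q_M^W(t)$ as a function of the base polytope, and we evaluate it on certain half-open cells. In Section \ref{sec-main} we state and prove the two main theorems, derive some consequences, and say what remains open.

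\section{Symmetric functions}\label{sec-sym}

This section fixes notation. We refer to Macdonald \cite{Mac} for the standard facts that we use.

\subsection{The Clebsch-Gordan rule}

Call $f\in\mathbb C[v,v^{-1}]$ \emph{palindromic} if $f(v)=f(v^{-1})$. Put
$$\partial f=\frac{f(v)-f(v^{-1})}{v-v^{-1}},\qquad \chi_b=\partial(v^b).$$
Then $\chi_0=0$ and $\chi_{-b}=-\chi_b$. The elements $\chi_1,\chi_2,\ldots$ form a basis of the palindromic Laurent polynomials, so $\partial$ is injective on $v\mathbb C[v]$. If $f$ is palindromic, then $\partial(fg)=f\,\partial g$. For $f=\sum_{b\geq1}f_b\chi_b$ we write $f^-=\sum_{b\geq1}f_b\chi_{b-1}$.

A triple of integers is \emph{admissible} if its sum is odd and each entry is strictly less than the sum of the other two. Its entries are then positive. For $b,b'\geq0$, the Clebsch-Gordan rule reads
\begin{equation}\label{eq-cg}
\chi_b\chi_{b'}=\sum_{c:\ (b,b',c)\text{ admissible}}\chi_c.
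\end{equation}

\subsection{Specht modules and plethysm}

Let $V_\lambda$ be the Specht module of shape $\lambda$, and let $\mathrm{ch}$ be the Frobenius characteristic map. For $n\geq1$ put
$$A_n(a,b)=V_{(n-a+1,\,2^j,\,1^{b-1})}\qquad\text{if }1\leq b\leq a\leq n\text{ and }a-b=2j.$$
We set $A_n(a,b)=0$ for all other $a,b$, and also when the displayed sequence is not a partition. For $0\leq a<n$ and $b\geq1$, define
\begin{align*}
L_n(a,b)&=A_n(a,b)+A_n(a+1,b-1),\\
R_n(a,b)&=\sum_{(b,b',c)\text{ admissible}}A_n(a,b')\,v^c+\sum_{(b-1,b',c)\text{ admissible}}A_n(a+1,b')\,v^c,
\end{align*}
where both sums run over $b'$ and $c$. For all other $a,b$ we set $L_n(a,b)=R_n(a,b)=0$. These will be the weights of a leaf and of the root of a tree. Observe that $R_n(a,b)$ is divisible by $v$, and that its coefficient of $v$ is $L_n(a,b)$.

In the next lemma square brackets denote plethystic substitution, $\bx=x_1+x_2+\cdots$, and $\mathbf v=v+v^{-1}$.

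\begin{lem}\label{lem-sym}
For $1\leq a\leq n$, we have
$$\sum_{k=0}^{a-1}(-1)^{a-1-k}\chi_{a-k}\,e_k[\mathbf v\bx]\,h_{n-k}[\bx]=\sum_b\chi_b\;\mathrm{ch}\,A_n(a,b).$$
\end{lem}

\begin{proof}
Since $\chi_{i+1}=h_i[\mathbf v]$, the left side is the component of degree $n$ in $\bx$ of
$$e_{a-1}[\mathbf v(\bx-1)]\sum_{i\geq0}h_i[\bx]=\sum_{\mu\vdash a-1}s_{\mu'}[\mathbf v]\,s_\mu[\bx-1]\sum_{i\geq0}h_i[\bx],$$
where we used the dual Cauchy identity. Now $s_{\mu'}[\mathbf v]=\chi_b$ for $\mu=(2^j,1^{b-1})$, and $s_{\mu'}[\mathbf v]=0$ if $\mu_1>2$.

The component of degree $n$ of $s_\mu[\bx-1]\sum_ih_i[\bx]$ is $\sum_i(-1)^ih_{n-a+1+i}\,s_{\mu/(1^i)}$. This is the expansion along the first row of the Jacobi-Trudi determinant of the sequence $(n-a+1,\mu)$. If $\mu_1\leq2$, either this sequence is a partition, or it begins with $(1,2)$ and the determinant has two equal rows.
\end{proof}

\section{Characters and base polytopes}\label{sec-poly}

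Throughout this section we fix a permutation $w$ of a finite set $E$. A subset is \emph{stable} if $w$ maps it to itself. A matroid on a stable set is \emph{invariant} if $w$ preserves it. In the formulas of this section, a representation stands for the trace of $w$ on it.

\subsection{The incidence algebra}

Let $M$ be an invariant matroid on $E$. We define four matrices whose rows and columns are indexed by the stable subsets. Their $(S,G)$ entries vanish unless $S\subseteq G$. For $S\subseteq G$, let $N=(M|G)/S$ and $k=\rk N$, and put
\begin{align*}
\zeta(S,G)&=v^{-k},& p(S,G)&=v^kP_N^{\langle w\rangle}(v^{-2}),\\
z(S,G)&=v^kZ_N^{\langle w\rangle}(v^{-2}),& q(S,G)&=(-v)^kQ_N^{\langle w\rangle}(v^{-2}).
\end{align*}
We abbreviate $q(\emptyset,E)$ to $q(M)$. The trace of $w$ on a sum $\sum_{[S]}\Ind_{W_S}^WV_S$ is the sum of its traces on the $V_S$ with $S$ stable. Hence (b) and (c) say that $z=\zeta p$ and $qp=1$. Putting $y=z^{-1}$, we obtain
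\begin{equation}\label{eq-qy}
q=y\zeta.
\end{equation}

All these matrices have diagonal entries $1$. The entries of $y$ and $z$ are palindromic, and the off-diagonal entries of $p$ and $q$ lie in $v\mathbb C[v]$. Every Laurent polynomial is uniquely the sum of a palindromic one and an element of $v\mathbb C[v]$. So \eqref{eq-qy} determines $y$ and $q$ from $\zeta$ by a linear recursion. In particular, any group containing $w$ and preserving $M$ gives the same traces. Uniqueness also shows that, for a direct sum of two invariant matroids, each matrix is the Kronecker product of the matrices of the summands.

Let $I$ be a stable independent set. If $I$ is a single cycle of $w$, then \eqref{eq-qy} gives $y(\emptyset,I)=-v^{|I|}-v^{-|I|}$. In general, therefore, $y(\emptyset,I)$ equals
$$y_I:=\prod_{\gamma}\big(-v^{|\gamma|}-v^{-|\gamma|}\big),$$
where $\gamma$ runs over the cycles of $w$ in $I$. Write $U_a(X)$ for the uniform matroid of rank $a$ on $X$.

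\begin{lem}\label{lem-unif}
Let $X$ be a stable set of size $n\geq1$, and let $0\leq a\leq n$. Then
$$\partial q(U_a(X))=-\sum_{I\subseteq X\text{ stable},\ |I|<a}\chi_{a-|I|}\,y_I\qquad\text{and}\qquad q(U_a(X))=(-1)^a\sum_bA_n(a,b)\,v^b.$$
\end{lem}

\begin{proof}
The first formula follows by applying $\partial$ to \eqref{eq-qy}. The second is clear for $a=0$. As a function of $w$, the sum of $y_I$ over the stable $k$-subsets of $X$ has Frobenius characteristic $(-1)^ke_k[\mathbf v\bx]h_{n-k}[\bx]$. So for $a\geq1$ the second formula follows from the first, Lemma \ref{lem-sym}, and the injectivity of $\partial$ on $v\mathbb C[v]$.
\end{proof}

\subsection{Series and parallel connections}

A \emph{pair of rank $l$} consists of invariant matroids $K,K'$ of ranks $l,l-1$ on a stable set $D$, such that $\epsilon=r_K-r_{K'}$ is an order-preserving function with values in $\{0,1\}$. Equivalently, $K$ and $K'$ are the deletion and the contraction of an extra element that is neither a loop nor a coloop. We regard $\epsilon$ as a diagonal matrix, and we mark the matrices of $K'$ with a prime. Define
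$$\phi=(y\epsilon z)(\emptyset,D),\qquad \beta=(q\epsilon p)(\emptyset,D),\qquad \Phi=(-1)^l\phi,$$
and define $\phi'$ and $\beta'$ in the same way from $K'$.

The primed and unprimed matrices agree at $(S,G)$ whenever $\epsilon(S)=\epsilon(G)$, since the corresponding minors coincide. Also, $y'z'=1$ gives
\begin{equation}\label{eq-comp}
\big(y'(1-\epsilon)z'\big)(\emptyset,D)=-\phi'.
\end{equation}

\begin{lem}\label{lem-shift}
We have $\phi=\partial(v\beta-\beta')$ and $\phi'=\phi^-$. The coefficient of $\chi_1$ in $\phi$ equals the coefficient of $v$ in $-q(K')$.
\end{lem}

\begin{proof}
Since $\epsilon$ is order-preserving, $\epsilon\zeta\epsilon p=\epsilon\zeta p=\epsilon z$. By \eqref{eq-qy} we get $q\epsilon p=y\epsilon z+y(1-\epsilon)\zeta\epsilon p$, and so
$$\beta-\phi=\sum_{\epsilon(S)=0,\ \epsilon(G)=1}y(\emptyset,S)\,\zeta(S,G)\,p(G,D).$$
Passing from $K$ to $K'$ multiplies the middle factor by $v$ and leaves the other two unchanged. Thus $\beta'-\phi'=v(\beta-\phi)$, that is,
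$$g:=v\beta-\beta'=v\phi-\phi'.$$
As $\phi$ and $\phi'$ are palindromic, $\partial g=\phi$ and $\partial(v^{-1}g)=\phi'$. As $\beta$ and $\beta'$ lie in $v\mathbb C[v]$, we may write $g=\sum_{b\geq1}g_bv^b$. Hence $\phi=\sum g_b\chi_b$ and $\phi'=\sum g_b\chi_{b-1}$.

Finally, in $\beta'=\sum_{\epsilon(G)=1}q'(\emptyset,G)p'(G,D)$ every term with $G\neq D$ is divisible by $v^2$. So $g\equiv-q(K')$ modulo $v^2$.
\end{proof}

Let $(K_1,K_1')$ and $(K_2,K_2')$ be pairs of ranks $l_1$ and $l_2$ on disjoint sets. Their \emph{$2$-sum} is the matroid $K_{12}$ with rank function
$$r(S_1\sqcup S_2)=r_{K_1}(S_1)+r_{K_2}(S_2)-\epsilon_1(S_1)\epsilon_2(S_2).$$
It arises by forming the parallel connection along the extra element and then deleting that element \cite[Section 7.1]{Ox}. Its bases are those of $K_1'\oplus K_2$ together with those of $K_1\oplus K_2'$. The \emph{series connection} of the two pairs is the pair $(K_1\oplus K_2,K_{12})$, of rank $l_1+l_2$. Their \emph{parallel connection} is the pair $(K_{12},K_1'\oplus K_2')$, of rank $l_1+l_2-1$.

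\begin{lem}\label{lem-sp}
The invariant $\Phi$ has the following properties.
\begin{itemize}
\item[(i)] For the pair $(U_{a+1}(X),U_a(X))$ with $0\leq a<n=|X|$, we have $\Phi=\sum_bL_n(a,b)\chi_b$.
\item[(ii)] For a series connection, $\Phi=\Phi_1\Phi_2$.
\item[(iii)] For a parallel connection, $\Phi^-=\Phi_1^-\Phi_2^-$, and the coefficient of $\chi_1$ in $\Phi$ is zero.
\end{itemize}
\end{lem}

\begin{proof}
(i) If $\epsilon(G)=1$ and $G\neq X$, then contracting $G$ leaves only loops, so $p(G,X)=p'(G,X)=0$. Thus $\beta=q(U_{a+1}(X))$ and $\beta'=q(U_a(X))$. Now apply Lemmas \ref{lem-unif} and \ref{lem-shift}.

(ii) The matrices $y$, $\epsilon$ and $z$ are Kronecker products, so $\phi=\phi_1\phi_2$.

(iii) The matrices $y'$, $1-\epsilon$ and $z'$ are Kronecker products, so \eqref{eq-comp} gives $-\phi'=\phi_1'\phi_2'$. By Lemma \ref{lem-shift}, multiplying by $(-1)^{l_1+l_2}$ gives the first claim. The second claim follows from the same lemma, because $q(K_1'\oplus K_2')=q(K_1')q(K_2')$ is divisible by $v^2$.
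\end{proof}

\subsection{Half-open base polytopes}

For $x\in\mathbb R^E$ write $x(S)=\sum_{i\in S}x_i$. The base polytope of $M$ is
$$\Delta(M)=\{x\in[0,1]^E:\ x(E)=\rk M,\ x(S)\leq r(S)\text{ for all }S\}.$$
A set $S$ is \emph{tight} at $x\in\Delta(M)$ if $x(S)=r(S)$. Tight sets are closed under intersection. Let $\mathcal H$ be the set of points of $(0,1]^E$ fixed by $w$.

The next lemma is a version, for character values, of the valuativity results of Ardila and Sanchez \cite{AS} and of \cite{EMPV}.

\begin{lem}\label{lem-val}
Let $M_1,\ldots,M_m$ be invariant matroids on $E$. If $\sum_jc_j\one_{\Delta(M_j)}$ vanishes on $\mathcal H$, then $\sum_jc_jq(M_j)=0$.
\end{lem}

\begin{proof}
Multiply the given function by $\prod_\gamma(1-\one_{\{x(\gamma)=0\}})$, where $\gamma$ runs over the cycles of $w$, and expand. The result vanishes at all fixed points of $w$. The new terms are polytopes of invariant matroids with loops, on which $q$ is zero. So we may assume that the relation holds at all fixed points.

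Unwinding the recursion \eqref{eq-qy} writes $q(M)$ as a sum over chains $\emptyset\neq S_1\subsetneq\cdots\subsetneq S_k=E$ of stable sets. The term of a chain depends on $M$ only through the vector $(r(S_1),\ldots,r(S_k))$. It therefore suffices to fix a chain and to show that the $c_j$ sum to zero over the $M_j$ with any given vector.

Choose positive reals $\lambda_1,\ldots,\lambda_k$ that are linearly independent over $\mathbb Q$, and put $\lambda(x)=\sum_i\lambda_ix(S_i)$. The maximum of $\lambda$ on $\Delta(M_j)$ is $\theta_j=\sum_i\lambda_ir_{M_j}(S_i)$, and this number determines the vector. By averaging over $\langle w\rangle$, the maximum is attained at a fixed point. Restrict the relation to the fixed points with $\lambda(x)\geq\theta$ and apply the Euler characteristic, which is linear on indicator functions and equals $1$ on nonempty polytopes. We get $\sum_{\theta_j\geq\theta}c_j=0$ for every $\theta$. Hence $\sum_{\theta_j=\theta}c_j=0$ for every $\theta$.
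\end{proof}

Thus $q$ extends to a linear map on the span of the restrictions to $\mathcal H$ of the functions $\one_{\Delta(M)}$. We write $q(\Sigma)$ for its value at $\one_\Sigma$. A formula for $q(\Sigma)$ includes the assertion that $\one_\Sigma$ lies in this span. Multiplicativity under direct sums gives $q(\Sigma_1\times\Sigma_2)=q(\Sigma_1)q(\Sigma_2)$.

For a nonempty stable set $X$, let $\Delta^X(M)$ be the set of $x\in\Delta(M)$ at which $E$ is the only tight set containing $X$.

\begin{lem}\label{lem-half}
We have $q(\Delta^X(M))\in v\mathbb C[v]$ and
$$\partial q(\Delta^X(M))=-\sum_{S\text{ stable}}\chi_{r(S\cup X)-r(S)}\;y(\emptyset,S)\,z(S\cup X,E).$$
\end{lem}

\begin{proof}
Let $C$ range over the chains, possibly empty, of stable sets $G$ with $X\subseteq G\subsetneq E$. Let $\Delta_C$ be the face of $\Delta(M)$ on which all members of $C$ are tight. At a fixed point $x\in\Delta(M)$, the smallest tight set containing $X$ is stable. Unless it is $E$, adding or removing it matches up the chains with $x\in\Delta_C$. Hence $\one_{\Delta^X(M)}=\sum_C(-1)^{|C|}\one_{\Delta_C}$ on $\mathcal H$.

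For $C=\{G_1\subsetneq\cdots\subsetneq G_k\}$, the face $\Delta_C$ is the polytope of the direct sum of the successive minors. So $q(\Delta_C)=q(\emptyset,G_1)q(G_1,G_2)\cdots q(G_k,E)$. Since $p=q^{-1}=\sum_{i\geq0}(1-q)^i$, we obtain
$$q(\Delta^X(M))=\sum_{G\supseteq X}q(\emptyset,G)\,p(G,E)=\sum_Sy(\emptyset,S)\sum_{G\supseteq S\cup X}v^{r(S)-r(G)}p(G,E).$$
The middle expression lies in $v\mathbb C[v]$. The inner sum on the right is $v^{r(S)-r(S\cup X)}z(S\cup X,E)$. Applying $\partial$ finishes the proof.
\end{proof}

Expansions of base polytopes over chains are due to Derksen and Fink \cite{DF}. Hampe \cite{Ha} used chains of cyclic flats, and Fink, Shaw and Speyer \cite{FSS} gave versions with reversed inequalities. We need the following variant for fixed points.

\begin{lem}\label{lem-cyc}
Let $M$ be invariant, and let $x\in[0,1]^E$ be fixed by $w$, with $x(E)=\rk M$. Let $\mathcal V$ be the poset of stable cyclic flats $F$ with $x(F)>r(F)$. Then
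$$\one_{\Delta(M)}(x)=\sum_C(-1)^{|C|},$$
where $C$ runs over all chains in $\mathcal V$, including the empty one.
\end{lem}

\begin{proof}
If $x\in\Delta(M)$, then $\mathcal V$ is empty and both sides are $1$. Otherwise the supermodular function $\eta(S)=x(S)-r(S)$ has a positive maximum. Its maximizers are closed under intersection, so there is a smallest one, which is stable. It is a union of circuits, since deleting a coloop of $M|S$ does not decrease $\eta(S)$. Its closure $F^*$ is therefore a maximizer that lies in $\mathcal V$. For $F\in\mathcal V$, the closure $F\vee F^*$ of $F\cup F^*$ is a stable cyclic flat, and
$$\eta(F\vee F^*)\geq\eta(F\cup F^*)\geq\eta(F)+\eta(F^*)-\eta(F\cap F^*)\geq\eta(F)>0.$$
So $F\mapsto F\vee F^*$ is an order-preserving map of $\mathcal V$ to itself, with $F\leq F\vee F^*\geq F^*$. Comparable order-preserving maps are homotopic \cite[Section 10]{Bj}. Hence the order complex of $\mathcal V$ is contractible, and the sum is zero.
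\end{proof}

\subsection{Colored trees}\label{sec-tree}

Let $J$ be a finite set of at least two integers, and call $o=\min J$ the \emph{root}. A \emph{colored tree} $T$ on $J$ is a tree with leaf set $J$ in which every other vertex has degree three and a color $c\in\{0,1\}$.

For an edge $e$, let $D_e$ be the set of leaves that $e$ separates from $o$. Put $l_e=1$ if $|D_e|=1$. The edges at a vertex of color $c$ can be named $e,f,g$ so that $D_e=D_f\sqcup D_g$, and we then put $l_e=l_f+l_g-c$. The \emph{rank} $\rk T$ is the value of $l_e$ on the edge at the root. The \emph{cell} of $T$ is
$$\Sigma_T=\{u\in\mathbb R^J:\ u(J)=\rk T,\ \ l_e-1<u(D_e)\leq l_e\text{ for all edges }e\}\subseteq[0,1]^J.$$
This is a half-open form of Speyer's description of the polytopes of series-parallel matroids \cite[Section 5]{Sp}.

For all real $\alpha,\alpha'$ we have $\lceil\alpha\rceil+\lceil\alpha'\rceil-\lceil\alpha+\alpha'\rceil\in\{0,1\}$. This gives the following fact.
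\begin{itemize}
\item[$(*)$] Fix an uncolored tree. As $T$ runs over its colorings and $a$ runs over $\mathbb Z^J$, the sets $a+\Sigma_T$ partition $\{u:u(J)\in\mathbb Z\}$. The parts are distinguished by the values of $u(J)$ and of all $\lceil u(D_e)\rceil$. The part containing $u$ has $a_o=\lfloor u_o\rfloor$, and $a_i=\lceil u_i\rceil-1$ for $i\neq o$.
\end{itemize}

For $b\in\mathbb Z_{>0}^J$, let $\kappa_T(b)$ be the number of ways to label the edges of $T$ by positive integers so that
\begin{itemize}
\item the edge at each leaf $i$ has label $b_i$, and
\item at each vertex of color $c$, the three labels, each reduced by $c$, form an admissible triple.
\end{itemize}

Now let $E=\bigsqcup_{i\in J}X_i$ with $n_i=|X_i|\geq1$. Write $X_D=\bigcup_{i\in D}X_i$ and $\bar x=(x(X_i))_{i\in J}$. With $\boxtimes$ denoting the outer tensor product, put
\begin{equation}\label{eq-theta}
\Theta(a,b)=R_{n_o}(a_o,b_o)\boxtimes\bigbox_{i\in J\setminus\{o\}}L_{n_i}(a_i,b_i).
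\end{equation}
Both main theorems rest on the following computation.

\begin{lem}\label{lem-cell}
Suppose that each $X_i$ is stable and that $0\leq a_i<n_i$ for all $i$. Let $T$ be a colored tree on $J$, and put $d=a(J)+\rk T$. Then the set $\Sigma=\{x\in[0,1]^E:\bar x\in a+\Sigma_T\}$ satisfies
$$q(\Sigma)=(-1)^d\sum_b\kappa_T(b)\,\Theta(a,b).$$
\end{lem}

\begin{proof}
We first build a matroid from $T$. Put $E_e=X_{D_e}$ and $m_e=l_e+a(D_e)$. To each edge $e$ we attach a pair of rank $m_e$ on $E_e$. If $D_e=\{i\}$, we take $(U_{a_i+1}(X_i),U_{a_i}(X_i))$. If $D_e=D_f\sqcup D_g$, we take the series connection of the pairs of $f$ and $g$ when the vertex has color $0$, and their parallel connection when it has color $1$. By induction, the bases of the two matroids attached to $e$ are together exactly the sets $B\subseteq E_e$ such that
\begin{equation}\label{eq-bases}
m_f-1\leq|B\cap E_f|\leq m_f\qquad\text{whenever }D_f\subseteq D_e.
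\end{equation}
Let $X=X_o$ and $D=E\setminus X$. Let $(K,K')$ be the pair on $D$ attached to the edge at the root. By Lemma \ref{lem-sp} and \eqref{eq-cg}, this pair has
\begin{equation}\label{eq-phi}
\Phi=\sum_b\kappa_T(b)\,\chi_{b_o}\prod_{i\neq o}L_{n_i}(a_i,b_i).
\end{equation}
Let $M$ be the $2$-sum of $(U_{a_o+1}(X),U_{a_o}(X))$ and $(K,K')$. Its bases are the $d$-subsets of $E$ that satisfy \eqref{eq-bases} for all edges $f$. Any two of the sets $E$, $E_f$ are nested or disjoint, so these constraints are totally unimodular. Therefore
$$\Delta(M)=\{x\in[0,1]^E:\ x(E)=d,\ \ m_e-1\leq x(E_e)\leq m_e\text{ for all }e\}.$$

Next we show that $\Sigma$ and $\Delta^X(M)$ agree on $(0,1]^E$. Both lie in $\Delta(M)$, so let $x\in\Delta(M)$ have positive coordinates. If $x\notin\Sigma$, then $x(E_e)=m_e-1$ for some $e$. The set $E\setminus E_e$ is then tight and contains $X$, so $x\notin\Delta^X(M)$. If $x\in\Sigma$, then $x(X)<a_o+1\leq n_o$, so $x_j<1$ for some $j\in X$. Decrease each coordinate in $D$ by a small $\delta>0$, and increase $x_j$ by $|D|\delta$. The new point still lies in $\Delta(M)$, and $x(G)$ has strictly increased for every $G$ with $X\subseteq G\subsetneq E$. So no such $G$ was tight, and $x\in\Delta^X(M)$.

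We may thus compute $q(\Sigma)$ by Lemma \ref{lem-half}. Write $S=I\sqcup S_1$ with $I\subseteq X$ and $S_1\subseteq D$. If $|I|>a_o$, then $r(S\cup X)=r(S)$ and the term vanishes. If $|I|\leq a_o$, then
$$r(S\cup X)-r(S)=a_o+1-\epsilon(S_1)-|I|,$$
and $M|S$ is the direct sum of $K|S_1$ and the free matroid on $I$. Moreover $M/X=K'$. Summing over $I$ by the first formula of Lemma \ref{lem-unif}, we get
$$\partial q(\Sigma)=\sum_{S_1}\partial q\big(U_{a_o+1-\epsilon(S_1)}(X)\big)\;y(\emptyset,S_1)\,z'(S_1,D),$$
where $y$ and $z'$ now belong to $K$ and $K'$. The products $y(\emptyset,S_1)z'(S_1,D)$ with $\epsilon(S_1)=1$ sum to $\phi$. Those with $\epsilon(S_1)=0$ sum to $-\phi'=-\phi^-$, by \eqref{eq-comp} and Lemma \ref{lem-shift}. Since $d=a_o+\rk K$, the second formula of Lemma \ref{lem-unif} gives
$$(-1)^d\,\partial q(\Sigma)=\Phi\sum_{b'}A_{n_o}(a_o,b')\chi_{b'}+\Phi^-\sum_{b'}A_{n_o}(a_o+1,b')\chi_{b'}.$$
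By \eqref{eq-phi} and \eqref{eq-cg}, the right side is $\partial\sum_b\kappa_T(b)\Theta(a,b)$. The lemma follows because $\partial$ is injective on $v\mathbb C[v]$.
\end{proof}

Call $u\in\mathbb R^J$ \emph{generic} if $u(J)\in\mathbb Z$ and $u(G)\notin\mathbb Z$ for all $\emptyset\neq G\subsetneq J$. A \emph{tree expansion} of a matroid $N$ on $J$ is an identity
$$\one_{\Delta(N)}=\sum_Tc_T\one_{\Sigma_T}\qquad\text{at all generic points},$$
where the $c_T$ are integers and the trees have rank $\rk N$. If $N$ is disconnected, then $\Delta(N)$ has no generic points, so the empty sum is a tree expansion.

The first assertion of the next lemma is a form of the fact that series-parallel matroids span the valuative group \cite[Appendix A]{FS}. The second uses the subdivisions that underlie Fink and Rinc\'on's Stiefel tropical linear spaces \cite{FR}. We include constructive proofs of both.

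\begin{lem}\label{lem-exp}
Every matroid on $J$ has a tree expansion. Every gammoid on $J$ has one with all $c_T\geq0$.
\end{lem}

\begin{proof}
Call a family of subsets of $J$ \emph{compatible} if, after each member containing $o$ is replaced by its complement, any two members are nested or disjoint. The resulting nonempty sets are then among the sets $D_e$ of some tree. Suppose that a subset of $\{u\in[0,1]^J:u(J)=\rk N\}$ is defined by comparing sums $u(G)$ with integers, where $G$ runs over a compatible family. By $(*)$, this subset agrees at generic points with a disjoint union of cells $\Sigma_T$. Chains are compatible, so Lemma \ref{lem-cyc}, with $w$ the identity, proves the first assertion.

Now let $N=N_0/I\setminus I'$, where $N_0$ is transversal, $I$ is independent and $I'$ is coindependent. Choose a presentation $Y_1,\ldots,Y_k$ of $N_0$ with $k=\rk N_0$. Form the bipartite graph that joins the index $j$ to each element of $Y_j$. Extend $u\in[0,1]^J$ to a vector $\hat u$ by $1$ on $I$ and $0$ on $I'$. A \emph{flow} for $u$ is a nonnegative weighting of the edges with total $1$ at each index and total $\hat u_i$ at each element $i$. By the integrality of the bipartite matching polytope, $u$ has a flow if and only if $\hat u\in\Delta(N_0)$, that is, $u\in\Delta(N)$.

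Give the edges distinct powers of two as costs. The support of a cheapest flow contains no cycle, since pushing weight around a cycle in one of the two directions would lower the cost. Two different flows differ along a cycle, which lies in the support of their average. So each $u\in\Delta(N)$ has a unique cheapest flow, and its support is a forest $\mathcal F(u)$.

Fix a forest $\mathcal F=\mathcal F(u_0)$, with cheapest flow $f_0$. Any flow $f$ with support $\mathcal F$, for any $u$, is cheapest. Indeed, if $f'$ were cheaper, then $f_0+\delta(f'-f)$ would be a flow for $u_0$ cheaper than $f_0$, for small $\delta>0$. Hence $\mathcal F(u)=\mathcal F$ if and only if $u$ has a flow with support $\mathcal F$.

To make this condition explicit, root each component of $\mathcal F$, using $o$ as the root of its own component. In each component, the sum of $\hat u$ over the elements must equal the number of indices. The weight of an edge is then, up to a fixed sign, the sum of $\hat u$ over the elements below it minus the number of indices below it. These weights must be positive. All of these conditions compare sums $u(G)$ with integers for $G$ in a compatible family. The sets $\{u:\mathcal F(u)=\mathcal F\}$ partition $\Delta(N)$, so the second assertion follows.
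\end{proof}

\section{Arbitrary matroids}\label{sec-main}

Let $U_{m,d}$ denote the uniform matroid of rank $d$ on $m+d$ elements. The theorem that we extend is the following. It is equivalent to the second formula of Lemma \ref{lem-unif}.

\begin{thm}[{\cite[Theorem 3.2]{GXY}}]\label{thm-gxy}
For $m\geq0$ and $d\geq1$,
$$Q_{U_{m,d}}^{S_{m+d}}(t)=\sum_{0\leq j<d/2}V_{(m+1,2^j,1^{d-2j-1})}\,t^j,$$
where terms not indexed by partitions are zero.
\end{thm}

Let $M$ be any matroid of rank $d$ on $E\neq\emptyset$. Let $\mathcal C(M)$ be the set of chains
$$C=\{F_1\subsetneq\cdots\subsetneq F_k\},\qquad k\geq0,$$
of cyclic flats other than $\emptyset$ and $E$. Given $C$, put $F_0=\emptyset$ and $X_0=E\setminus F_k$, put $X_i=F_i\setminus F_{i-1}$ for $1\leq i\leq k$, and let $n_i=|X_i|$. Define $\Omega_\emptyset=\sum_bA_{|E|}(d,b)v^b$. For $k\geq1$, define
\begin{equation}\label{eq-omega}
\Omega_C=\sum R_{n_0}(d-l_k,g_k)\boxtimes L_{n_1}(l_1-1,g_1)\boxtimes\bigbox_{i=2}^kL_{n_i}(l_i-l_{i-1}-1+c_i,\,b_i).
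\end{equation}
The sum runs over integers $l_i>r(F_i)$ and $g_i\geq1$ for $1\leq i\leq k$, and $b_i\geq1$ and $c_i\in\{0,1\}$ for $2\leq i\leq k$, such that every triple $(g_{i-1}-c_i,\,b_i-c_i,\,g_i-c_i)$ is admissible. Only finitely many terms are nonzero.

The coefficients of $\Omega_C$ are honest representations of $S_{X_0}\times\cdots\times S_{X_k}$, written as sums of irreducible ones. They depend only on the sizes and ranks of $F_1,\ldots,F_k$ and $E$. If $W$ acts on $M$, we regard them as representations of the stabilizer $W_C$.

Our first main result is as follows.

\begin{thm}\label{thm-all}
For every matroid $M$ on a nonempty ground set and every finite group $W$ acting on $M$, we have
$$\widetilde Q_M^W(v)=\sum_{[C]\in\mathcal C(M)/W}(-1)^{|C|}\,\Ind_{W_C}^W\Omega_C.$$
\end{thm}

The second result has no signs. Suppose that $E=\bigsqcup_{i\in J}X_i$ with $n_i=|X_i|\geq1$, and that the Young subgroup $W=\prod_iS_{X_i}$ preserves $M$. Every matroid has such partitions, the coarsest being its partition into classes of clones.

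For $a\in\mathbb Z^J$ with $0\leq a_i<n_i$, consider the sets $B\subseteq J$ such that some basis of $M$ meets $X_i$ in $a_i+1$ elements for $i\in B$ and in $a_i$ elements for $i\notin B$. If there are any, they are the bases of a matroid $M_a$ on $J$, which we will see is a minor of $M$. Sums over $a$ are restricted to those $a$ for which $M_a$ exists.

For a matroid $N$ with a tree expansion $\sum c_T\one_{\Sigma_T}$, put $\kappa_N(b)=\sum_Tc_T\kappa_T(b)$. With $\Theta$ as in \eqref{eq-theta}, define
$$\Gamma(M)=\begin{cases}\displaystyle\sum_bA_{|E|}(d,b)\,v^b&\text{if }|J|=1,\\[12pt]
\displaystyle\sum_a\sum_b\kappa_{M_a}(b)\,\Theta(a,b)&\text{if }|J|\geq2.\end{cases}$$
Finally, let $\pi=(J_1,\ldots,J_k)$ be a set partition of $J$, with its blocks listed in the order of their minima. Put $G_j=X_{J_1\cup\cdots\cup J_j}$ and $M_{\pi,j}=(M|G_j)/G_{j-1}$. This minor comes with the partition $(X_i)_{i\in J_j}$, so $\Gamma(M_{\pi,j})$ is defined.

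\begin{thm}\label{thm-young}
Let the Young subgroup $W=\prod_{i\in J}S_{X_i}$ preserve the matroid $M$.
\begin{itemize}
\item[(i)] We have
$$\widetilde Q_M^W(v)=\sum_{\pi=(J_1,\ldots,J_k)}\Gamma(M_{\pi,1})\boxtimes\cdots\boxtimes\Gamma(M_{\pi,k}),$$
where $\pi$ runs over all set partitions of $J$.
\item[(ii)] For every matroid $N$ with at least two elements, $\kappa_N(b)$ is a nonnegative integer that does not depend on the tree expansion. Hence (i) is a decomposition into irreducible representations without cancellation.
\item[(iii)] If $M$ is a gammoid, then all the tree expansions used in (i) can be chosen with nonnegative coefficients. Every multiplicity is then a count of labelled colored forests.
\end{itemize}
\end{thm}

A uniform matroid has $\mathcal C(M)=\{\emptyset\}$ and admits $|J|=1$, so each of these theorems contains Theorem \ref{thm-gxy}. We prove them in Subsections \ref{sec-all} and \ref{sec-young}. Subsection \ref{sec-cons} gives consequences, and Subsection \ref{sec-open} discusses the limits of (iii).

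\subsection{Proof of Theorem \ref{thm-all}}\label{sec-all}

Fix $w\in W$. The trace of $w$ on the left side is $(-1)^dq(M)$. Its trace on the right side is the sum of its traces on $(-1)^{|C|}\Omega_C$ over the chains $C$ whose members are stable. For such a chain put
$$\Pi_C=\{x\in[0,1]^E:\ x(E)=d,\ \ x(F)>r(F)\text{ for all }F\in C\}.$$
The inequality $x(F)>r(F)$ never holds for $F=\emptyset$ or $F=E$. So Lemma \ref{lem-cyc} gives $\one_{\Delta(M)}=\sum_C(-1)^{|C|}\one_{\Pi_C}$ on $\mathcal H$. It remains to show that $q(\Pi_C)$ is the trace of $w$ on $(-1)^d\Omega_C$. For $C=\emptyset$ this is Lemma \ref{lem-unif}.

Let $k\geq1$. Take the tree on $J=\{0,1,\ldots,k\}$ whose sets $D_e$ are $\{i\}$ and $\{1,\ldots,i\}$ for $1\leq i\leq k$. Write $c_i$ for the color of the vertex adjacent to the leaf $i\geq2$. By $(*)$, for each $x$ with $x(E)=d$ the point $\bar x$ lies in a unique set $a+\Sigma_T$. With $l_i=\lceil x(F_i)\rceil$, we have
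$$a_0=d-l_k,\qquad a_1=l_1-1,\qquad a_i=l_i-l_{i-1}-1+c_i\quad(2\leq i\leq k).$$
The inequalities defining $\Pi_C$ say exactly that $l_i>r(F_i)$ for all $i$.

For $x\in\Pi_C\cap\mathcal H$ we have $0\leq a_i<n_i$ for all $i$. For $i\geq1$ this holds because $0<x(X_i)\leq n_i$. For $i=0$ it holds because $0<x(X_0)<d-r(F_k)\leq n_0$. Thus, on $\mathcal H$, the set $\Pi_C$ is the disjoint union of the sets $\Sigma$ of Lemma \ref{lem-cell}, over all $(l_i)$ and $(c_i)$ with $l_i>r(F_i)$ and $0\leq a_i<n_i$.

Apply that lemma to each set, and write $g_i$ for the label of the edge with $D_e=\{1,\ldots,i\}$. The total is $(-1)^d$ times \eqref{eq-omega}, since $L_n(a,b)$ and $R_n(a,b)$ vanish unless $0\leq a<n$. \qed

\subsection{Proof of Theorem \ref{thm-young}}\label{sec-young}

We first prove (i) for an arbitrary choice of tree expansions. Fix $w\in W$.

We use the following observation twice: a flat that contains a circuit through an element $j\in X_i$ contains all of $X_i$. Indeed, if $j'\in X_i$ is not in the circuit, then replacing $j$ by $j'$ gives another circuit, and so $j'$ lies in the flat.

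Let $x\in\Delta(M)$ have positive coordinates, and let $G$ be the smallest tight set containing a given set $X_D$. Then $G$ is a flat, because the coordinates are positive. No element of $G\setminus X_D$ is a coloop of $M|G$, because deleting a coloop from a tight set leaves it tight. By the observation, $G$ is a union of sets $X_i$.

Starting from $G_0=\emptyset$, let $G_j$ be the smallest tight set that contains $G_{j-1}$ and the first $X_i$ outside $G_{j-1}$. This assigns a set partition $\pi$ to $x$. The points with positive coordinates that receive $\pi$ are those of $\prod_j\Delta^{X_{\min J_j}}(M_{\pi,j})$. Since $q$ is multiplicative on products, it suffices to prove that
\begin{equation}\label{eq-gamma}
q(\Delta^{X_o}(M))=(-1)^d\,\Gamma(M),\qquad o=\min J,
\end{equation}
for every $M$ as in the theorem. If $|J|=1$, then $M$ is uniform and this is Lemma \ref{lem-unif}.

Let $|J|\geq2$, and put
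$$\bar\Delta=\{u\in\mathbb R^J:\ u(J)=d,\ \ u(D)\leq r(X_D)\text{ for all }D\subseteq J\}\subseteq\prod_i[0,r(X_i)].$$
By the observation, every cyclic flat has the form $X_D$. So Lemma \ref{lem-cyc}, applied with the identity permutation, shows that a point $x\in[0,1]^E$ lies in $\Delta(M)$ if and only if $\bar x\in\bar\Delta$.

Given $a$, set $a_i$ of the coordinates in each $X_i$ equal to $1$, leave one coordinate free, and set the rest equal to $0$. This defines a face of $\Delta(M)$, which is either empty or the polytope of a minor. That minor is $M_a$, and
\begin{equation}\label{eq-cube}
\bar\Delta\cap(a+[0,1]^J)=a+\Delta(M_a).
\end{equation}
Each generic point of $\bar\Delta$ lies in exactly one of these cubes. If $\sum_Tc_{a,T}\one_{\Sigma_T}$ is the chosen expansion of $M_a$, we get
\begin{equation}\label{eq-gen}
\one_{\bar\Delta}=\sum_a\sum_Tc_{a,T}\one_{a+\Sigma_T}\qquad\text{at all generic points.}
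\end{equation}

Let $\xi_o=|J|-1$, and let $\xi_i=-1$ for $i\neq o$. For $\emptyset\neq D\subsetneq J$, the sum $\xi(D)$ is positive if $o\in D$ and negative otherwise. Let $x\in\mathcal H$ with $x(E)=d$. For all small $\delta>0$ the point $u=\bar x+\delta\xi$ is generic, and it lies in $a+\Sigma_T$ if and only if $\bar x$ does. It lies in $\bar\Delta$ if and only if $\bar x\in\bar\Delta$ and no set $X_D$ with $o\in D\subsetneq J$ is tight at $x$. The smallest tight set containing $X_o$ has the form $X_D$, so this condition says that $x\in\Delta^{X_o}(M)$. Evaluating \eqref{eq-gen} at $u$ therefore gives
$$\one_{\Delta^{X_o}(M)}(x)=\sum_a\sum_Tc_{a,T}\one_{a+\Sigma_T}(\bar x).$$
Both sides vanish when $x(E)\neq d$. Lemma \ref{lem-cell} now yields \eqref{eq-gamma}, and (i) is proved.

For (ii), let $N$ be a matroid on $J$, and let $b\in\mathbb Z_{>0}^J$. Take disjoint sets $X_i$ of sizes $b_i+2$. Let the bases of $M$ be the sets that, for some basis $B$ of $N$, meet $X_i$ in $b_i+1$ elements for $i\in B$ and in $b_i$ elements for $i\notin B$. These sets satisfy the exchange axiom: an exchange can be made inside one $X_i$, or else by an exchange in $N$. The matroid $M$ is loopless and $M_b=N$. Every other $M_a$ has a loop or a coloop, and we give it the empty expansion.

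Each $\Gamma$ is divisible by $v$, so only the partition with one block contributes to the coefficient of $v$ in (i). That coefficient is
$$\sum_{b'}\kappa_N(b')\bigbox_{i\in J}L_{b_i+2}(b_i,b_i').$$
The module $V_{(3,1^{b_i-1})}=A_{b_i+2}(b_i,b_i)$ occurs once in $L_{b_i+2}(b_i,b_i')$ if $b_i'=b_i$, and does not occur otherwise. Hence $\kappa_N(b)$ is the multiplicity of $\bigbox_iV_{(3,1^{b_i-1})}$ in the coefficient of $v$ in $\widetilde Q_M^W(v)$. It is therefore independent of the expansion. It is nonnegative because the coefficients of $Q_M^W(t)$ are honest representations \cite[Section 1.1]{BHMPW}. This is our only use of that theorem.

Part (iii) follows from Lemma \ref{lem-exp}, since minors of gammoids are gammoids. The forests have one component for each block of $\pi$. Their edges are labelled as in the definition of $\kappa_T$, and each leaf carries a summand of its factor $A$, $L$ or $R$. \qed

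\subsection{Some consequences}\label{sec-cons}

We begin with paving matroids. If $M$ is paving of rank $d\geq2$, its nonempty proper cyclic flats are the hyperplanes $H$ of size $h\geq d$, so chains have at most one member. In \eqref{eq-omega} only $l_1=d$ contributes. Moreover $R_n(0,1)=0$, and $R_n(0,g)=V_{(n)}v^{g-1}$ for $g\geq2$. So $S_{E\setminus H}$ acts trivially, and
$$\Omega_{\{H\}}=\sum_{0\leq j<d/2}\Big(V_{(h-d+2,2^{j-1},1^{d-2j})}+V_{(h-d+1,2^j,1^{d-2j-1})}\Big)v^{d-2j},$$
where the first term is absent for $j=0$. This is the correction term of \cite{KNPV}.

Here is an example with a longer chain. Let $M$ have rank $3$ on $\{1,\ldots,6\}$, with nonempty proper cyclic flats $F_1=\{1,2\}$ and $F_2=\{1,2,3,4\}$ of ranks $1$ and $2$. Let $W=S_{\{5,6\}}\times S_{\{1,2\}}\times S_{\{3,4\}}$, and let $\sigma_0,\sigma_1,\sigma_2$ be the sign characters of the three factors. Write $\rho_1=\sigma_0+\sigma_1+\sigma_2$ and $\rho_2=\sigma_0\sigma_1+\sigma_0\sigma_2+\sigma_1\sigma_2$. Then
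\begin{align*}
\Omega_\emptyset&=(1+2\rho_1+\rho_2)v^3+(3+\rho_1+\rho_2)v,\\
\Omega_{\{F_1\}}&=\sigma_1(2+\sigma_0+\sigma_2)v^3+\big(1+\sigma_1(1+\sigma_0+\sigma_2)\big)v,\\
\Omega_{\{F_2\}}&=(\sigma_1+\sigma_2+\sigma_1\sigma_2)v^3+(2+\sigma_1+\sigma_2+\sigma_1\sigma_2)v,\\
\Omega_{\{F_1,F_2\}}&=(\sigma_1+\sigma_1\sigma_2)v^3+(1+\sigma_1+\sigma_1\sigma_2)v.
\end{align*}
Theorem \ref{thm-all} gives $Q_M^W(t)=(1+2\sigma_0+\sigma_2+\sigma_0\sigma_2)+(1+\sigma_0+\sigma_0\sigma_2)t$. The character $\sigma_1$ cancels, as it must, because $1$ and $2$ are parallel.

A nested matroid is transversal, and its automorphism group is the Young subgroup that preserves each of its cyclic flats. So Theorem \ref{thm-young} gives a positive rule for every nested matroid under its full automorphism group.

The case $J=\{1,2\}$ of Theorem \ref{thm-young} is particularly simple. The bases are then the $d$-sets $B$ with $\alpha\leq|B\cap X_2|\leq\alpha'$, where both bounds are attained, and
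$$\widetilde Q_M^W=\sum_{b,b'}A_{n_1}(d-\alpha,b)\boxtimes A_{n_2}(\alpha,b')\,v^{b+b'}+\sum_{a=\alpha}^{\alpha'-1}\sum_bR_{n_1}(d-1-a,b)\boxtimes L_{n_2}(a,b).$$

In Theorem \ref{thm-gxy}, all rows after the first have length at most two, and for $m\geq1$ only the first row depends on $m$. Both features hold for all matroids.

\begin{cor}
Let $W=\prod_{i\in J}S_{X_i}$ preserve $M$. Every irreducible constituent of a coefficient of $Q_M^W(t)$ has the form $\bigbox_iV_{(n_i-|\mu^i|,\,\mu^i)}$, where each partition $\mu^i$ has parts at most $2$ and $|\mu^i|<r(X_i)$. If $n_i>r(X_i)$ for all $i$, then the multiplicities, as functions of $(\mu^i)$, depend only on the polymatroid $D\mapsto r(X_D)$ and not on the sizes $n_i$.
\end{cor}

\begin{proof}
The polymatroid determines the polytope $\bar\Delta$ of each minor $M_{\pi,j}$. By \eqref{eq-cube}, it also determines the matroids $(M_{\pi,j})_a$. Only cubes containing a generic point of $\bar\Delta$ contribute, and these have $a_i+1\leq r(X_i)$. So every module of $S_{X_i}$ in Theorem \ref{thm-young}(i) is some $A_{n_i}(a,b)$ with $a\leq r(X_i)$. Its shape is $(n_i-|\mu|,\mu)$ with $\mu=(2^j,1^{b-1})\vdash a-1$. When $n_i>r(X_i)$, the first row has length at least two, so this is always a partition.
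\end{proof}

We also obtain information on the Kazhdan-Lusztig polynomial itself.

\begin{cor}\label{cor-top}
Let $W=\prod_{i\in J}S_{X_i}$ preserve $M$, where $|J|\geq2$ and $\rk M=2k+1$. Then
$$[t^k]P_M^W(t)=[t^k]Q_M^W(t)=\sum_a\sum_b\kappa_{M_a}(b)\bigbox_{i\in J}L_{n_i}(a_i,b_i).$$
\end{cor}

\begin{proof}
The first equality is the $(\emptyset,E)$ entry of $qp=1$, read modulo $v^2$. The second is the coefficient of $v$ in Theorem \ref{thm-young}(i).
\end{proof}

\subsection{Beyond gammoids}\label{sec-open}

It is natural to ask whether Theorem \ref{thm-young}(iii) holds for all matroids. It does not. Suppose that a connected binary matroid $N$ has a nonnegative tree expansion. Then $\Delta(N)$ contains the closure of a cell, which is the polytope of a connected series-parallel matroid \cite[Proposition 5.1]{Sp}. Lucas \cite{Lu} proved that a proper rank-preserving weak image of a binary matroid is disconnected. So $N$ itself must be series-parallel. In particular, the graphic matroid of $K_4$ has no nonnegative tree expansion.

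For such matroids $\kappa_N(b)$ is an explicit signed count of labelled trees, and it is nonnegative by Theorem \ref{thm-young}(ii). We have not found a set that it counts. Finding one for all $N$ would include a combinatorial interpretation of $[t^k]P_N(t)$ for every matroid of rank $2k+1$. Indeed, Corollary \ref{cor-top} with all $n_i=1$ shows that this coefficient is $\kappa_N(2,\ldots,2)$.

\end{document}
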